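\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
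\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\sd}{\mathsf d}
\newcommand{\fq}{\mathfrak q}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Front Propagation at the Optimal Separation of Scales]{Generalized Front Propagation for Spatial Stochastic Models at the Optimal Separation of Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hughes and Lin proved that a spatial stochastic model converges to generalized mean curvature flow (MCF) if its dual is close to a pure branching process over macroslopic times. We prove convergence from information about a single reaction time $\eps^2$ only: a bias $o(\eps)$ and fluctuations $O(\sqrt{\eps/|\log\eps|})$ suffice. This removes the symmetry hypothesis from their theorem and relaxes its approximation hypotheses to the optimal order. We then treat spin systems with stirring at rate $N^2$ and reaction at rate $K$. They converge to generalized MCF when $K=o(N^{4/3})$ in dimensions $d\geq3$, and when $K^{3/2}\log N=o(N^2)$ in dimension two. At the threshold an additional drift appears. For the sexual reproduction model we show that this drift is nonzero, and that the condition on $K$ is necessary and sufficient.
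\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview and Informal Statement of the Results}
Consider a bistable spatial stochastic process $(w^\eps_t,t\geq0)$, rescaled so that the reaction acts on the time scale $\eps^2$ and interfaces have width $\eps$. The main theorem of Hughes and Lin \cite{HL}, which builds on work of Etheridge, Freeman and Penington \cite{EFP} and of Huang and Durrett \cite{DH}, states that $\E[w^\eps_t(x)]$ converges to the two stable states on the two sides of a generalized mean curvature flow (MCF). Its principal hypothesis, called (AD), is that the dual of $w^\eps$ may be replaced by a pure branching process over macroscopic times. During such a time the dual produces $\exp(c\eps^{-2})$ particles. Accordingly, the particle systems in \cite{DH,HL} live on a lattice of mesh $\eps\delta$ with $\delta\leq\exp(-\eps^{-2-c})$.

We determine how much separation of scales is really needed. Our general result, Theorem \ref{t.main}, only makes assumptions on time intervals of length $\eps^2$, and gives convergence in probability, globally in time. It has two consequences.

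First, the theorem of \cite{HL} holds without the symmetry of the voting function, and lineages need only be Brownian up to an error $o(\eps^2)$ in mean (Corollary \ref{c.dual}).

Second, consider a bistable spin system with fast stirring, also known as Glauber--Kawasaki dynamics, and put
\begin{equation}\label{e.beta}
\beta:=\delta^2|\log\delta|\quad\text{if }d=2,\qquad \beta:=\delta^2\quad\text{if }d\geq3 .
\end{equation}
If $\beta/\eps\to0$, the system converges to generalized MCF. If $\beta/\eps$ has a finite positive limit, it converges to MCF with an additional normal velocity, which we identify (Theorem \ref{t.stir}). For the sexual reproduction model this velocity is nonzero in every dimension $d\geq2$, and
\[
\text{convergence to generalized MCF holds if and only if }\beta/\eps\to0
\]
(Theorem \ref{t.sex}). In the notation $N=(\eps\delta)^{-1}$, $K=\eps^{-2}$ of the literature on hydrodynamic limits, this is the condition given in the abstract.

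\subsection{Related Literature and Comparison with Earlier Results}
MCF was first derived from Glauber--Kawasaki dynamics by Bonaventura \cite{Bon} and, past singularities, by Katsoulakis and Souganidis \cite{KS1}. The idea of restarting the mean field approximation on short time intervals, and absorbing its errors by comparison, comes from this line of work, where it allows $\eps$ to be a sufficiently small power of the microscopic length \cite{KS1,KS2}. The relative entropy method \cite{FT,FMST} covers more general exchange rates for smooth flows, with $K$ at most of order $\log N$. The regime $K=N^b$ is discussed as an open direction in \cite{FLS}. We know of no earlier result that identifies the threshold. In dimensions $2$ and $3$ it cannot be reached by bounding the errors in absolute value, because the local fluctuations, of size $\delta^{d/2}$, are then much larger than $\eps$.

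To exploit their cancellation we expand the deterministic flow to second order along the noise. This idea is due to Katzenberger \cite{Kat} and Funaki \cite{Fu}; see \cite{EFHP} for a recent use in one dimension, \cite{BB} for a one-dimensional drift caused by asymmetry, and \cite{vBH} for planar waves. Our new estimate here is a bound on the second derivative of the flow near a curved front that holds for times of order $1/\eps$ (Lemma \ref{l.deriv}). We also use barriers in the style of \cite{FM,AHM}, a Liouville theorem of Berestycki and Hamel \cite{BH}, and the geometric method of Barles and Souganidis \cite{BS}. Correlation hierarchies for stirring are classical \cite{DP}, and corrections of size \eqref{e.beta} are familiar from the contact process with rapid stirring \cite{Ko}.

\subsection{Outline of the Paper}
Section \ref{s.prelim} contains the hypotheses and the results. Section \ref{s.det} is deterministic. Theorem \ref{t.main} is proved in Section \ref{s.main}, and it is applied to branching duals in Section \ref{s.dual} and to particle systems in Section \ref{s.ips}.

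\section{Preliminaries and Statement of the Main Results}\label{s.prelim}

\subsection{The Reaction Term and the Limiting Flow}
Let $d\geq2$. We assume that $f:\R\to\R$ is smooth with bounded derivatives, and that
\begin{equation}\tag{F}\label{F}
f\text{ has exactly three zeros }a<\mu<b,\qquad f'(a),f'(b)<0,\qquad \int_a^bf=0 .
\end{equation}
We write $P_t$ for the semigroup of $\frac12\Delta$, and $S_t$ for the solution operator of $\partial_tu=\frac12\Delta u+f(u)$. The standing wave $U$ is the increasing solution of $\frac12U''+f(U)=0$ from $a$ to $b$ with $U(0)=\mu$. Its derivatives decay exponentially.

To include the threshold case we allow a forcing term; for MCF, take $H=0$. Let $H:\R\times\overline{B(0,1)}\to\R$ be smooth and compactly supported, with $H(a,\cdot)$ and $H(b,\cdot)$ constant. Let $S^n_t$ be the solution operator with $f$ replaced by $f+\eps H(\cdot,n)$, and set
\begin{equation}\label{e.kappa}
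\kappa(n):=\int_a^bH(u,n)\,du\Big/\int_\R U'(z)^2\,dz .
\end{equation}
The limiting flow is given by the level-set equation
\begin{equation}\label{e.level}
\partial_t\phi=\cM[\phi]:=\tfrac12\operatorname{tr}\big[(\mathrm{Id}-n\otimes n)\nabla^2\phi\big]+\kappa(n)|\nabla\phi|,\qquad n=\nabla\phi/|\nabla\phi| .
\end{equation}

\begin{definition}\label{d.flow}
Let $\Theta_0^-,\Theta_0^+\subseteq\R^d$ be disjoint open sets. Let $\phi$ be the viscosity solution of \eqref{e.level} with bounded, uniformly continuous initial datum such that $\{\pm\phi(0,\cdot)>0\}=\Theta_0^\pm$, and put $\Theta^\pm:=\{(t,x):t>0,\ \pm\phi(t,x)>0\}$. Functions \emph{converge to the generalized flow with drift $\kappa$} if they converge locally uniformly to $a$ in $\Theta^-$ and to $b$ in $\Theta^+$. Generalized MCF is the case $\kappa=0$.

A function $p$ \emph{generates} $\Theta_0^\pm$ if $\inf_K\pm(p-\mu)>0$ for all compact $K\subseteq\Theta_0^\pm$.
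\end{definition}

The local uniformity in the last sentence is automatic when $p$ is continuous off the initial interface. We read the corresponding assumption of \cite{HL} in this sense.

\subsection{The Local Hypotheses}
We mostly use \emph{mesoscopic} units, in which $(t,x)$ stands for the macroscopic point $(\eps^2t,\eps x)$. For each $\eps$, let $v_k:\R^d\to\R$, $k\geq0$, be random functions adapted to a filtration $(\cF_k)$. The example to have in mind is the conditional expectation of $w^\eps_{(k+1)\eps^2}(\eps x)$ given the history up to time $k\eps^2$. Write $\E_k,\PP_k$ for conditioning on $\cF_k$, and $e_{k+1}:=v_{k+1}-\E_kv_{k+1}$. The following are to hold almost surely, uniformly in $k$, $x$ and small $\eps$.

\begin{itemize}
\item[(L1)] \textbf{Regularity.} $\|v_k\|_\infty+\|\nabla v_k\|_\infty\leq C$.
\item[(L2)] \textbf{Bias.} $\|\E_kv_{k+1}-S_1v_k\|_\infty\leq C\eps$. Moreover, for every $\nu>0$ there is $R$ such that, for small $\eps$ and all $|n|=1$, $h\in\R$,
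\[
\sup_{|y|\leq R}|v_k(x+y)-U(n\cdot y+h)|\leq1/R\quad\Longrightarrow\quad|\E_kv_{k+1}(x)-S^n_1v_k(x)|\leq\nu\eps .
\]
\item[(L3)] \textbf{Fluctuations.} $\E_k|e_{k+1}(x)|^q\leq C_q(\eps/|\log\eps|)^{q/2}$ for every $q\geq2$.
\end{itemize}
In particular, (L2) holds with $H=0$ if $\|\E_kv_{k+1}-S_1v_k\|_\infty=o(\eps)$. No duality, attractiveness or spatial independence is assumed.

\subsection{Statement of the Main Results}

\begin{theorem}\label{t.main}
Assume \eqref{F} and {\rm(L1)--(L3)}. Suppose that for all compact $K^\pm\subseteq\Theta^\pm_0$ there is $\nu>0$ such that $\pm(v_0-\mu)\geq\nu$ on $K^\pm/\eps$ with probability tending to one. Then for every compact $K\subseteq\Theta^-$,
\[
\sup\{|v_k(x)-a|:(\eps^2k,\eps x)\in K\}\to0\quad\text{in probability,}
\]
and the same holds with $\Theta^+$ and $b$.
\end{theorem}

Next we take the setting of \cite{HL}. Particles move as a Hunt process $Y$. At rate $\gamma\eps^{-2}$, a particle at $y$ is replaced by $N_0$ children whose displacements $(\xi_i)$ have law $\mu^\eps_y$. A particle alive at the final time, at $y$, votes $1$ with probability $p(y)$. A parent votes $1$ with probability $g(p_1,\dots,p_{N_0})$ if its children do so independently with probabilities $p_i$; the polynomial $g$ is nondecreasing in each variable. Let $u^\eps(t,x)$ be the probability that the root, started at $x$, votes $1$.

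\begin{corollary}\label{c.dual}
Suppose that $\gamma(g(u,\dots,u)-u)$ agrees on $[a,b]\subseteq[0,1]$ with a function satisfying \eqref{F}. Suppose that $Y$ can be coupled to a Brownian motion $W$ with the same starting point so that
\begin{equation}\label{e.A}
\sup_x\sup_{s\leq\eps^2}E_x\big[|Y_s-W_s|\wedge\eps\big]+\sup_y\int\big(\max_i|\xi_i|\wedge\eps\big)\,d\mu^\eps_y=o(\eps^2).
\end{equation}
If $p:\R^d\to[a,b]$ generates $\Theta_0^\pm$, then $u^\eps$ converges to generalized MCF. Hence so does $\E_p[w^\eps_t]$ under hypothesis {\rm(AD)} of \cite{HL}, which says that $\E_p[w_t^\eps]-u^\eps\to0$ locally uniformly.
\end{corollary}

\begin{remark}
The main theorem of \cite{HL} requires $g$ to be antisymmetric about $\mu$, and the two errors in \eqref{e.A} to be at most $\eps^{k+2}$, with $k>1$, outside events of stretched exponentially small probability. One cannot replace $o(\eps^2)$ by $O(\eps^2)$, since a constant drift in $Y$ translates the limit.
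\end{remark}

We turn to particle systems. Let $c:\{0,1\}^{\Z^d}\to[0,\infty)$ depend on finitely many coordinates and be invariant under the reflection $x\mapsto-x$. With $\xi^\Lambda:=\prod_{x\in\Lambda}\xi(x)$, write
\[
F(\xi):=(1-2\xi(0))c(\xi)=\sum_\Lambda c_\Lambda\xi^\Lambda,\qquad f(u):=\sum_\Lambda c_\Lambda u^{|\Lambda|}.
\]
Assume that $f$, modified outside a neighbourhood of $[0,1]$, satisfies \eqref{F} with $a,b\in[0,1]$. The process $\xi^\eps_t$ lives on $\eps\delta\Z^d$, where $\delta=\delta(\eps)\to0$. Neighbouring sites exchange their states at rate $\frac12(\eps\delta)^{-2}$. Each site flips at rate $\eps^{-2}c$, evaluated on the configuration seen from that site. Initially the sites are independent with means $p$, where $p:\R^d\to[0,1]$ generates $\Theta_0^\pm$. Let $\kappa_*$ be given by \eqref{e.kappa} for the polynomial $H_*$ defined in \eqref{e.Hstar}.

\begin{theorem}\label{t.stir}
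Let $\beta$ be as in \eqref{e.beta}.
\begin{itemize}
\item[(i)] If $\beta/\eps\to\theta\in[0,\infty)$, then $\E[\xi^\eps_t(x)]$ converges to the generalized flow with drift $\theta\kappa_*$. Moreover, if $t>0$ and $\varphi$ is continuous with compact support in $\{\phi(t,\cdot)<0\}$, then $(\eps\delta)^d\sum_x\varphi(x)\xi_t^\eps(x)\to a\int\varphi$ in probability, and likewise for $b$.
\item[(ii)] If $\beta/\eps\to\infty$, $\kappa_*<0$ on the unit sphere and $\Theta_0^-\neq\emptyset$, then $\E[\xi^\eps_t(x)]\to a$ locally uniformly in all of $(0,\infty)\times\R^d$.
\end{itemize}
\end{theorem}

In the sexual reproduction model \cite{DN,DH,HL}, particles die at rate $1$. At rate $\lambda$, a vacant site picks a pair $\{y,z\}$ of distinct nearest neighbours, and it becomes occupied if both are. We take the law of the pair to be invariant under the symmetries of the lattice. Then $f(u)=-u+\lambda u^2(1-u)$, and \eqref{F} holds for $\lambda=9/2$, with $(a,\mu,b)=(0,\frac13,\frac23)$.

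\begin{theorem}\label{t.sex}
For this model and every $d\geq2$, $\kappa_*$ is a negative constant on the unit sphere; it equals $-21\sqrt2/(10\pi)$ if $d=2$. Consequently $\E[\xi_t^\eps]$ converges to generalized MCF for all $p$ as above if and only if $\beta/\eps\to0$.
\end{theorem}

\begin{remark}
As in \cite{HL}, nothing is asserted inside a fattened interface. If $\kappa_*=0$, Theorem \ref{t.stir} gives MCF for $\beta=O(\eps)$, and we do not know how much further it persists. We have not verified (L1)--(L3) for the voter model perturbations or the spatial $\Lambda$-Fleming--Viot process.
\end{remark}

\subsection{Strategy of the Proof}
It suffices to compare $v_k$ with smooth surfaces that satisfy the law of motion with a strict inequality. In $\tau/\eps$ steps such a surface gains a mesoscopic distance of order $\tau$. We dominate $v_k$ by a front driven by the same noise $e_k$, and show that in this time the noise moves that front by at most $C\sqrt\tau$. The comparison can then be iterated if $\tau$ is large.

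\section{Deterministic Estimates near a Curved Front}\label{s.det}

A \emph{barrier} is a smooth family $(\Omega_t)_{0\leq t\leq t_*}$ of bounded smooth open sets whose signed distance function $\sd$, negative inside, satisfies for some $\alpha>0$
\begin{equation}\label{e.barrier}
\partial_t\sd\geq\tfrac12\Delta\sd+\kappa(\nabla\sd)+\alpha\quad\text{on }\partial\Omega_t .
\end{equation}
Outside a tubular neighbourhood of $\partial\Omega_t$ we modify $\sd$ so that it is smooth, $1$-Lipschitz in $x$, bounded away from zero, and constant near infinity. Fix $\bar t\in[0,t_*]$; all estimates will be uniform in $\bar t$. Put
\[
D(x):=\eps^{-1}\sd(\bar t,\eps x),\qquad n:=\nabla D,\qquad\Sigma:=\{D=0\},\qquad V(x):=\mathsf V(\eps x).
\]
Here $\mathsf V$ is smooth with compact support, equals $\frac12\Delta\sd+\kappa(\nabla\sd)$ on $\partial\Omega_{\bar t}$, and is constant along normals nearby. Note that $\nabla^jn=O(\eps^j)$. Let $\bar S_t$ be the solution operator for the reaction term $\bar f(u,x):=f(u)+\eps H(u,n(x))$.

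We use parameters $\tau,A\geq1$ and $\vs\in(0,\frac1{10}]$, and set $T:=\lfloor\tau/\eps\rfloor$. Constants $C$ do not depend on these parameters unless a subscript says so. The symbols $O$ and $o$ refer to $\eps\to0$ with the parameters fixed, and $\eps$ is always small in terms of them.

Choose $\rho_0,c_0>0$ with $f'\leq-3c_0$ within distance $3\rho_0$ of $a$ and $b$. Since $U'>0$, there is $C_0$ with
\begin{equation}\label{e.FM}
C_0U'(z)-f'(U(z)+s)\geq3c_0\qquad(z\in\R,\ |s|\leq2\rho_0).
\end{equation}

\subsection{Motion of the front}

\begin{lemma}\label{l.det}
Uniformly for $\rho\in[0,\rho_0]$, bounded $h$, and $t\leq T$,
\[
\bar S_t\big(U(D+h)+\rho\big)\leq U\big(D+h+\eps tV+C_0\rho/c_0\big)+\rho e^{-c_0t}+o(1).
\]
The reverse inequality holds for $\rho\in[-\rho_0,0]$.
\end{lemma}

\begin{proof}
By \eqref{e.kappa}, the right side of
$\frac12\chi_{zz}+f'(U)\chi=\kappa(n)U'-H(U,n)$
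is orthogonal to $U'$. This equation therefore has a smooth solution $\chi(z,n)$, bounded together with its derivatives, with $\chi_{zz}\to0$ as $|z|\to\infty$; see \cite[Section 2]{AHM}. For some $r_\eps=o(\eps)$ put
\[
r(t)=(\rho+\eps\|\chi\|_\infty)e^{-c_0t}+r_\eps,\quad\zeta=D+h+\eps tV+C_0\int_0^tr,\quad\bar u=U(\zeta)+\eps\chi(\zeta,n)+r .
\]
Then, for some $|s|\leq2\rho_0$,
\begin{align*}
\partial_t\bar u-\tfrac12\Delta\bar u-\bar f(\bar u,x)&=r\big(C_0U'-f'(U+s)\big)+r'+O(\eps r+\eps^2)\\
&\quad+U'\big[\eps V-\tfrac12\Delta\zeta-\eps\kappa(n)\big]-\tfrac12(U''+\eps\chi_{zz})\big[|\nabla\zeta|^2-1\big].
\end{align*}
In the tubular neighbourhood the two square brackets are $O(\eps^2(1+|D|))$ and $O(\eps^2)$. Outside it, $|\zeta|\geq c/\eps$. So the second line is $o(\eps)$. By \eqref{e.FM} the first line is at least $c_0r-O(\eps^2)$. Hence $\bar u$ is a supersolution for a suitable $r_\eps$, and $Tr_\eps\to0$. The lower bound is symmetric.
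\end{proof}

For planar fronts the same computation gives the classical bound \cite{FM}
\begin{equation}\label{e.planar}
S_t\big(U(z)+\rho_0\big)\leq U(z+h_0)+\rho_0e^{-c_0t},\qquad h_0:=C_0\rho_0/c_0,
\end{equation}
and its lower counterpart, where $z$ is an affine function with $|\nabla z|=1$.

\subsection{Trapped paths are locally planar}
Fix a sequence $0\leq\rho_\eps\to0$. A \emph{path} is a family $(u_t)_{0\leq t\leq T}$ which starts from $u_0=U(D+h_0)+\rho_\eps$, evolves by $\bar S$ between integer times, and at each positive integer time makes a jump of sup norm at most $\eps^{1/3}$. By $u_j$ we mean the value after the jump. Paths are uniformly bounded, by comparison with constants. A path is \emph{trapped} if, at all integer times,
\[
|u_t-a|\leq\rho_0\ \text{ on }\{D\leq-A\},\qquad|u_t-b|\leq\rho_0\ \text{ on }\{D\geq A\}.
\]
It is \emph{well trapped} if this holds with $\rho_0/2$.

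We use the following case of \cite[Theorem 3.1]{BH}: a solution of $\partial_tu=\frac12\Delta u+f(u)$ on $\R\times\R^d$ that lies between two translates of $U(n\cdot x)$, $|n|=1$, is itself such a translate.

\begin{lemma}\label{l.flat}
Fix $R$. Uniformly over trapped paths, $t\leq T$ and $x\in\R^d$, there is $h$ with $|h|\leq A+C$ such that $u_t=U(D+h)+o(1)$ on $B(x,R)$. If $t\geq1$ and there is no jump in $(t-1,t]$, this holds in $C^2$.
\end{lemma}

\begin{proof}
Take any sequence $\eps\to0$ of trapped paths and points $(t_\eps,x_\eps)$. Extend the paths by $u_0$ to negative times, and translate by $(\lfloor t_\eps\rfloor,x_\eps)$. The jumps and the forcing vanish in the limit, and local limits of $u_0$ are stationary solutions. So, by parabolic regularity, a subsequence converges locally uniformly to a bounded ancient solution $u_\infty$ with reaction term $f$. We continue it to all times. Comparison with constants gives $a\leq u_\infty\leq b$.

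If $D(x_\eps)\to-\infty$, then $u_\infty\leq a+\rho_0$ at all negative integer times, so $u_\infty=a$. The case $D(x_\eps)\to\infty$ is similar. Otherwise we may assume that $D(x_\eps+\cdot)$ converges to an affine function $z$ with $|\nabla z|=1$. At negative integer times,
\[
U(z-A-C)-\rho_0\leq u_\infty\leq U(z+A+C)+\rho_0 .
\]
Applying \eqref{e.planar} from arbitrarily early times places $u_\infty$ between $U(z\pm(A+C+h_0))$. Hence $u_\infty=U(z+h)$. The statement about $C^2$ follows from parabolic regularity.
\end{proof}

\subsection{Derivatives of the flow}
Let $u$ be a trapped path without jumps after the integer time $j$. Let
\[
\cP:=\partial_t-\tfrac12\Delta-\bar f_u(u,x),
\]
and let $G_{t,s}$, $j\leq s\leq t\leq T$, be the positive solution operator of $\cP\varphi=0$. The first two derivatives of $\bar S_{t-j}$ at $u_j$, in a direction $e\in L^\infty$, are
\[
\varphi_t=G_{t,j}e,\qquad w_t=\int_j^tG_{t,s}\big[\bar f_{uu}\,\varphi_s^2\big]\,ds .
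\]
The obvious bound on $w_t$ grows linearly in $t-j$. Part (ii) below uses the approximate translation invariance to do much better.

\begin{lemma}\label{l.deriv}
{\rm(i)} We have $G_{t,s}1\leq C$. For $t\geq s+1$,
\[
G_{t,s}1\leq C\big((n\cdot\nabla u_t)_++e^{-c_0(t-s)}+1/T\big).
\]
{\rm(ii)} Pointwise, $|w_t|\leq C_\tau\big(\vs|\log\eps|\,G_{t,j}[e^2]+\eps^{3\vs}\|e\|_\infty^2\big)$.
\end{lemma}

\begin{proof}
(i) For $t\geq s+1$ let $p:=n\cdot\nabla u$. Differentiating the equation gives
\[
\cP p=-\nabla n:\nabla^2u+O(\eps^2).
\]
By Lemma \ref{l.flat}, at each point there is $z=D+h$ with $u=U(z)+o(1)$, $p=U'(z)+o(1)$ and $\nabla^2u=U''(z)\,n\otimes n+o(1)$. In the tubular neighbourhood $(\nabla n)n=0$, and outside it $U''(z)=o(1)$. Hence $\cP p=o(\eps)$. Define
\begin{equation}\label{e.psi}
r(t):=e^{-c_0(t-s-1)}+1/T,\qquad\lambda(t):=C_0\int_{s+1}^tr\leq C,\qquad\psi:=\lambda p+r .
\end{equation}
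By \eqref{e.FM},
\[
\cP\psi=r(C_0p-\bar f_u)+r'+\lambda\cP p\geq c_0r .
\]
As $\psi_{s+1}\geq1$, the maximum principle gives $G_{t,s}1\leq C\psi_t$. This proves (i). Duhamel's formula also gives $\psi\geq c/T$.

(ii) By the Cauchy--Schwarz inequality,
\begin{equation}\label{e.CS}
\varphi_s^2\leq G_{s,j}1\cdot G_{s,j}[e^2].
\end{equation}
So any interval of bounded length contributes at most $CG_{t,j}[e^2]$ to $|w_t|$. It remains to treat $s\in[j+1,t-1]$. Let $r,\lambda,\psi$ be as in \eqref{e.psi}, started at time $j+1$. Put $E:=\varphi^2/\psi$. A direct computation gives
\[
\cP E=-\cD,\qquad\cD:=\psi\,|\nabla(\varphi/\psi)|^2+(\varphi/\psi)^2\,\cP\psi\geq0 .
\]
By \eqref{e.CS}, $E_s\leq CG_{s,j}[e^2]$. Together with Duhamel's formula for $E\geq0$, this yields
\begin{equation}\label{e.diss}
G_{t,s}E_s\leq CG_{t,j}[e^2],\qquad\int_{j+1}^{t}G_{t,s}\cD_s\,ds\leq CG_{t,j}[e^2].
\end{equation}
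Also $|\varphi|\leq C\psi\|e\|_\infty$ and $|\nabla\varphi|\leq C\|e\|_\infty$, so $E\leq C\|e\|^2_\infty$ and $\cD\leq CT\|e\|_\infty^2$.

Now let $W:=\lambda\,n\cdot\nabla E$. Commuting $\cP$ with $n\cdot\nabla$, we find
\[
\cP W=\lambda'n\cdot\nabla E+\lambda\Big(-n\cdot\nabla\cD+(\bar f_{uu}\,p+n\cdot\nabla_x\bar f_u)E-\nabla n:\nabla^2E-\tfrac12\Delta n\cdot\nabla E\Big).
\]
Since $\lambda pE=\varphi^2-rE$ and $\eps\leq\tau r$, this reads
\[
\bar f_{uu}\varphi^2=\cP W+\lambda\,n\cdot\nabla\cD+\cR E,
\]
where $\cR$ is a second order differential operator in $x$ whose coefficients are bounded in $C^2$ by $C_\tau r$. As $W_{j+1}=0$,
\begin{equation}\label{e.ibp}
\int_{j+1}^{t-1}G_{t,s}[\bar f_{uu}\varphi_s^2]\,ds=G_{t,t-1}W_{t-1}+\int_{j+1}^{t-1}G_{t,s}\big[\lambda\,n\cdot\nabla\cD+\cR E\big]\,ds .
\end{equation}

We move the derivatives onto the kernel $k(x,y)$ of $G_{s+1,s}$. By the Feynman--Kac formula, $k$ is the heat kernel times the mean of $\exp\int\bar f_u$ along a Brownian bridge from $x$ to $y$. The potential is bounded in $C^2$, so $|\nabla_y^ik|\leq C(1+|x-y|)^ik$ for $i\leq2$. Integrate by parts, split at $|x-y|=R\geq1$, and use (i). For any operator $\cR'$ of order $i\leq2$ with coefficients bounded by $1$ in $C^2$, we obtain
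\[
|G_{t,s}\cR'g|\leq CR^i\,G_{t,s}|g|+Ce^{-R^2/4}\|g\|_\infty .
\]
In \eqref{e.ibp}, apply this to $g=E$ with $R^2=12\vs|\log\eps|$, and to $g=\cD$ with $i=1$ and $R^2=12|\log\eps|$. By \eqref{e.diss} and $\int r\leq C$, the total is at most
\[
C_\tau\big(\vs|\log\eps|+|\log\eps|^{1/2}\big)G_{t,j}[e^2]+C_\tau\big(\eps^{3\vs}+T^2\eps^3\big)\|e\|_\infty^2 .\qedhere
\]
\end{proof}

\section{Proof of the General Convergence Theorem}\label{s.main}

The main step is the following comparison with barriers.

\begin{proposition}\label{p.barrier}
Assume \eqref{F} and {\rm(L1)--(L3)}. Let $(\Omega_t)$ be a barrier, let $O\supseteq\overline{\Omega_0}$ be open, let $K\subseteq\bigcup_{0<t<t_*}\{t\}\times\Omega_t$ be compact, and let $\nu,\nu',M>0$. For small $\eps$, on the event that $v_0\leq\mu-\nu'$ on $O/\eps$,
\[
\PP_0\big[\,|v_k(x)-a|\leq\nu\text{ whenever }(\eps^2k,\eps x)\in K\,\big]\geq1-\eps^M .
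\]
\end{proposition}

The hypotheses are invariant under shifts of $k$ and $x$, so the proposition applies uniformly from any starting point.

\subsection{Truncation and one-step comparison}
Let $\cE_{k+1}$ be the event that $|e_{k+1}|\leq\eps^{1/2-\vs}$ on $B(0,\eps^{-3})$. By (L1), (L3) and a union bound over an $\eps$-net, $\PP_k[\cE_{k+1}^c]=O(\eps^M)$ for every $M$. Let $\hat e_{k+1}$ be $e_{k+1}\one_{B(0,\eps^{-3})}\one_{\cE_{k+1}}$ minus its conditional mean, which is at most $\eps^2$ in absolute value.

To discard the exterior of the ball, we use the weight
\[
\omega_k(x):=\exp\big(C_\omega(k+1)+|x|-\eps^{-3}\big),
\]
where $C_\omega$ is a large constant. We write $v_k\preceq u$ if $v_k\leq u+\omega_k$. The weight is $o(1)$ when $(\eps^2k,\eps x)$ is bounded, and $P_1\omega_k\leq C\omega_k$ with $C$ independent of $C_\omega$.

\begin{lemma}\label{l.step}
Suppose that $\cE_{k+1}$ occurs and $v_k\preceq u$, with $u$ bounded. Then
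\begin{equation}\label{e.crude}
v_{k+1}\preceq\min(S_1u,\bar S_1u)+\eps^{1/3}.
\end{equation}
If $u$ is the value of a trapped path at an integer time, then for some deterministic $\nu_\eps\to0$,
\begin{equation}\label{e.fine}
v_{k+1}\preceq\bar S_1u+\hat e_{k+1}+\nu_\eps\eps .
\end{equation}
\end{lemma}

\begin{proof}
Both claims are trivial for $|x|\geq\eps^{-3}$ if $C_\omega$ is large. Let $\tilde v=\min(v_k,u)$, so that $0\leq v_k-\tilde v\leq\omega_k$. Since the reaction terms are Lipschitz,
\[
S_1v_k\leq S_1u-cP_1(u-\tilde v)+C\omega_k,\qquad\bar S_1v_k\leq\bar S_1u+C\omega_k,\qquad|S_1u-\bar S_1u|\leq C\eps .
\]
With the first part of (L2) this gives \eqref{e.crude}. It also gives $\E_kv_{k+1}(x)\leq\bar S_1u(x)+C\omega_k(x)$, unless both $\omega_k(x)\leq\eps$ and $P_1(u-\tilde v)(x)\leq C\eps$.

In that remaining case $P_1|u-v_k|(x)\leq C\eps$. By (L1) and Lemma \ref{l.flat}, $v_k=U(D+h)+o(1)$ on any fixed ball around $x$. If $x$ is in the tubular neighbourhood, the second part of (L2) gives
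\[
\E_kv_{k+1}(x)=S_1^{n(x)}v_k(x)+o(\eps)=\bar S_1v_k(x)+o(\eps).
\]
Otherwise $v_k$ is locally close to $a$ or $b$, where $H$ does not depend on $n$, and the same holds with any unit vector in place of $n(x)$. This proves \eqref{e.fine}.
\end{proof}

\subsection{A front driven by the noise}
Fix a time $k_1$, put $\bar e_j:=\hat e_{k_1+j}+\nu_\eps\eps$, and let $u$ be the random path with jump $\bar e_j$ at time $j$. Note that $\|\bar e_j\|_\infty\leq2\eps^{1/2-\vs}$ and $\E_{k_1+j-1}[\bar e_j(x)^2]\leq C\eps/|\log\eps|$.

\begin{lemma}\label{l.window}
For every $M$ there is $C_1$ such that the following holds for every $\tau$ and suitable $A,\vs$. With conditional probability at least $1-\eps^M$ given $\cF_{k_1}$, the path $u$ is trapped and, at integer times $t\leq T$,
\[
u_t\leq U\big(D+h_0+\eps tV+C_1\sqrt\tau+2\big)+o(1).
\]
\end{lemma}

\begin{proof}
For $\vartheta\in[0,1]$, let $u^{j,\vartheta}$ be the path with jumps $\bar e_1,\dots,\bar e_{j-1},\vartheta\bar e_j$ and no later ones. Write $u^j=u^{j,1}=u^{j+1,0}$, so that $u^T=u$. Given $C_1$ and $\tau$, choose $A$ so large that $U(z)$ is within $\rho_0/4$ of $a$ or $b$ for
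\[
|z|\geq A-(h_0+\tau\|V\|_\infty+C_1\sqrt\tau+2)>0 .
\]
By Lemma \ref{l.det}, $u^0_t=U(D+h_0+\eps tV)+o(1)$, so $u^0$ is well trapped. Let $j_*$ be the first $j$ for which $u^j$ is not well trapped; it is a stopping time.

Let $j\leq j_*$. As long as $u^{j,\vartheta}$ is trapped, Lemma \ref{l.deriv}(i) gives $|\partial_\vartheta u^{j,\vartheta}|\leq C\eps^{1/3}$. By continuity in $\vartheta$, it is therefore trapped for all $\vartheta\in[0,1]$.

Fix an integer $t\leq T$ and a point $y\in\Sigma$, and let $\Psi=U^{-1}$. By Lemma \ref{l.flat}, $u_t^{j,\vartheta}(y)$ stays in a compact subset of $(a,b)$ determined by $A$. We follow the position of the front through $Z_j:=\Psi(u^j_t(y))$, which is constant for $j\geq t$.

Let $j\leq t\wedge j_*$, and let $G^\vartheta$ denote $G_{t,j}$ along $u^{j,\vartheta}$. By polarization, Lemma \ref{l.deriv}(ii) bounds the bilinear second derivative of $\bar S_{t-j}$ on $L^\infty$ by $O(|\log\eps|)$. Hence
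\[
G^\vartheta[\bar e_j^2]=G^0[\bar e_j^2]+O(\eps^{6/5}|\log\eps|).
\]
We now apply Taylor's formula in $\vartheta$. Using Lemma \ref{l.deriv}(ii), \eqref{e.CS} and $\eps^{3\vs}\|\bar e_j\|_\infty^2=o(\eps)$, we get
\begin{equation}\label{e.taylor}
|Z_j-Z_{j-1}-X_j|\leq C_{\tau,A}\,\vs|\log\eps|\,G^0[\bar e_j^2](y)+o(\eps),
\end{equation}
where $X_j:=\Psi'(u_t^{j-1}(y))\,G^0[\hat e_{k_1+j}](y)$.

The path $u^{j-1}$ and the operator $G^0$ are $\cF_{k_1+j-1}$-measurable, so the $X_j$ are martingale differences. They are $O(\eps^{2/5})$. For $j\leq t-1$, Lemma \ref{l.flat} gives $\Psi'(u_t^{j-1}(y))\,n\cdot\nabla u^{j-1}_t(y)=1+o(1)$. By Lemma \ref{l.deriv}(i), the conditional variances thus sum to at most
\[
\frac{C\eps}{|\log\eps|}\sum_{j\leq t}\big(C+C_A(e^{-c_0(t-j)}+1/T)\big)^2\leq\frac{C'\tau}{|\log\eps|},
\]
where $C'$ does not depend on $\tau$, $A$ or $\vs$. By Freedman's inequality, all partial sums of the $X_j$ are at most $C_1\sqrt\tau$ in absolute value, except with probability $2\eps^{C_1^2/(3C')}$.

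The nonnegative variables $G^0[\bar e_j^2](y)$ are $O(\eps^{4/5})$, and their conditional means are at most $C\eps/|\log\eps|$. By Azuma's inequality, their sum is at most $C\tau/|\log\eps|$, except with probability $\exp(-\eps^{-1/2})$. Choose $\vs$ so small that the right sides of \eqref{e.taylor} then sum to at most $1$.

Take a union bound over $t\leq T$ and over $y$ in a $1$-net of $\Sigma$; there are $O(\eps^{-d})$ such pairs. If $C_1^2>3C'(M+d+1)$, then with probability at least $1-\eps^M$,
\[
|\Psi(u^j_t(y))-h_0-\eps tV(y)|\leq C_1\sqrt\tau+2\quad\text{for all such $t,y$ and all }j\leq j_*\wedge T .
\]
By Lemma \ref{l.flat}, $u_t^j$ then lies, up to $o(1)$, between the functions $U(D+h_0+\eps tV\pm(C_1\sqrt\tau+2))$. Indeed, on $\{|D|\leq R\}$ we apply that lemma around the net points, and on $\{|D|>R\}$ it shows that all three functions are close to $a$ or $b$ when $R$ is large. By the choice of $A$, $u^j$ is well trapped. Hence $j_*>T$, and the case $j=T$ is the claim.
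\end{proof}

\begin{proof}[Proof of Proposition \ref{p.barrier}]
Take $C_1$ from Lemma \ref{l.window} for the exponent $M+2$. Choose $\tau$ so that $\alpha\tau\geq C_2+1$, where $C_2:=h_0+C_1\sqrt\tau+2$, and then $A$ and $\vs$. We work on the event that $\cE_k$ occurs for all $k\leq t_*\eps^{-2}$. Write $D^{(k)}(x)=\eps^{-1}\sd(\eps^2k,\eps x)$.

\emph{Formation.} For fixed $J_0$, \eqref{e.crude} gives $v_{k+J_0}\preceq S_{J_0}v_k+o(1)$. By comparison with the equation $\dot u=f(u)$ and the Gaussian tails of the heat kernel, for large $J_0$ we have $S_{J_0}v_0\leq b+\rho_0/2$ everywhere, and $S_{J_0}v_0\leq a+\rho_0/2$ on $O'/\eps$ for a neighbourhood $O'$ of $\overline{\Omega_0}$. Therefore
\begin{equation}\label{e.induct}
v_k\preceq U(D^{(k)})+\rho_0
\end{equation}
holds for $k=J_0$.

\emph{Propagation.} Assume \eqref{e.induct} for some $k$. Take $D=D^{(k)}$ and $J=\lfloor|\log\eps|^{1/2}\rfloor$. Since $e^{CJ}\eps^{1/3}\to0$, \eqref{e.crude} and Lemma \ref{l.det} give
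\[
v_{k+j}\preceq U(D+h_0)+\rho_0e^{-c_0j}+o(1)\qquad(j\leq J).
\]
At $j=J$ the right side is $U(D+h_0)+\rho_\eps$ for a deterministic $\rho_\eps\to0$, which we use in the definition of paths. Apply Lemma \ref{l.window} with $k_1=k+J$. On its event, \eqref{e.fine} gives $v_{k_1+t}\preceq u_t$ for integer $t\leq T$.

For $j\leq J+T$ we have $D^{(k+j)}=D+O(1)$. Where $D$ is bounded, \eqref{e.barrier} gives $D^{(k+j)}\geq D+\eps j(V+\alpha)-o(1)$. Altogether,
\[
v_{k+j}\preceq U\big(D^{(k+j)}+C_2-\alpha\eps j\big)+\rho_0e^{-c_0j}+o(1)\qquad(j\leq J+T).
\]
By the choice of $\tau$, \eqref{e.induct} holds at time $k+J+T$. We repeat this $O(1/\eps)$ times. With probability at least $1-\eps^M$, we obtain $v_k(x)\leq a+2\rho_0$ for all $(\eps^2k,\eps x)$ in a neighbourhood of $K$.

Since $a+2\rho_0<\mu$, the formation argument improves this to $v_k\leq a+\nu$ on $K$. The same argument from below gives $v_k\geq a-\nu$.
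\end{proof}

\subsection{Passage to the generalized flow}
We use three standard facts about \eqref{e.level}; see \cite{Gi}. A continuous nondecreasing function of a solution is a solution. Comparison holds between bounded upper semicontinuous subsolutions and bounded solutions with uniformly continuous initial data \cite{GGIS}. Finally, among test functions with $\nabla\varphi=0$ at the contact point, it suffices to consider those with $\nabla^2\varphi=0$ there \cite[Proposition 2.2]{BG}.

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $\cA\subseteq(0,\infty)\times\R^d$ be the largest open set on whose compact subsets the asserted convergence to $a$ holds. By Proposition \ref{p.barrier}, a barrier whose initial closure lies in $\cA$, or in $\{0\}\times\Theta_0^-$, lies in $\cA$ afterwards.

We claim that $\one_{\cA^c}$ is a subsolution of \eqref{e.level}. It is locally constant on $\cA$. So suppose that $\one_{\cA^c}-\varphi$ has a local maximum at $(t_0,0)\notin\cA$, with $\varphi$ smooth and $\varphi(t_0,0)=0$. Then, for some $r>0$, the points of $\{\varphi<0\}$ with $|t-t_0|\leq r$ and $|x|\leq2r$ belong to $\cA$.

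Suppose first that $\nabla\varphi=0$, $\nabla^2\varphi=0$ and $\partial_t\varphi>0$ at $(t_0,0)$. For small $h$, $\varphi(t_0-h,x)<0$ whenever $|x|^2\leq3dh$. The balls $\{|x|^2<d(2h-t+t_0)\}$, $|t-t_0|\leq h$, form a barrier. Hence $(t_0,0)\in\cA$, a contradiction.

Suppose next that $\nabla\varphi\neq0$ and $\partial_t\varphi\geq\cM[\varphi]+4\alpha$ at $(t_0,0)$, with $\alpha>0$. Put
\[
\varphi_0(x):=\varphi(t_0,x)+\tfrac\alpha d|x|^2+M|x|^4 .
\]
Choose $M$ so large that $\varphi_0>0$ for $r\leq|x|\leq2r$. By Sard's theorem for $\varphi_0/|x|^4-M$, we may also arrange that $\nabla\varphi_0\neq0$ on $\{\varphi_0=0\}$. Let $g$ be smooth and equal to $\cM[\varphi_0]+\alpha$ near this set. For small $h$, the sets
\[
\Omega_t:=\{|x|<2r:\varphi_0(x)+(t-t_0)g(x)<\alpha h\},\qquad|t-t_0|\leq h,
\]
form a barrier, and $0\in\Omega_{t_0}$. Since $g(0)\leq\partial_t\varphi(t_0,0)-2\alpha$, on $\overline{\Omega_{t_0-h}}$ we have
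\[
\varphi(t_0-h,x)\leq-\alpha h+Ch|x|-\tfrac\alpha d|x|^2+Ch^2<0 .
\]
Again $(t_0,0)\in\cA$, a contradiction. The claim is proved.

Small shrinking balls show that the upper semicontinuous envelope of $\one_{\cA^c}$ vanishes on $\{0\}\times\Theta_0^-$. By comparison, $\one_{\cA^c}\leq\min(1,(1+j\phi)_+)$ for every $j$, so $\Theta^-\subseteq\cA$. For $\Theta^+$, apply this to $-v_k$, with $-f(-u)$ and $-H(-u,-n)$.
\end{proof}

\section{Application to Duals of Pure Branching Type}\label{s.dual}

\begin{proof}[Proof of Corollary \ref{c.dual}]
In mesoscopic units, let $\Phi_tw$ be the voting probability at time $t$ with initial function $w$. By properties (J1)--(J3), verified in \cite{HL} from the branching structure and the monotonicity and fixed points of $g$, $\Phi$ is a monotone semigroup on $[a,b]$-valued functions. Conditioning on the first branching gives
\[
\Phi_tw(x)=e^{-\gamma t}E_x[w(Y_t)]+\int_0^t\gamma e^{-\gamma s}E_x\big[g\big((\Phi_{t-s}w(Y_s+\xi_i))_{i}\big)\big]\,ds .
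\]
The function $S_tw$ satisfies the same equation with $Y=W$ and $\xi_i=0$. If $w$ is Lipschitz, then so is $S_tw$. Subtracting, and using \eqref{e.A} and Gronwall's lemma, we get
\[
\sup_{t\leq1}\|\Phi_tw-S_tw\|_\infty\leq\varpi=o(\eps),
\]
uniformly over $w$ with a given Lipschitz bound. Define
\[
v_0^+(x)=\sup_y\big(p(\eps y)-|x-y|\big),\qquad v_0^-(x)=\inf_y\big(p(\eps y)+|x-y|\big),
\]
and let $v^\pm_{k+1}$ be $S_1v^\pm_k\pm\varpi$, truncated to $[a,b]$. Because $S_1$ is smoothing, these functions have a Lipschitz bound independent of $\varpi$. Both sequences satisfy the hypotheses of Theorem \ref{t.main} with $H=0$ and no noise. By induction on $k$, for $s\in[0,1]$,
\[
S_sv_k^-(x)-\varpi\leq u^\eps(\eps^2(k+s),\eps x)\leq S_sv^+_k(x)+\varpi .
\]
The result follows.
\end{proof}

\section{Interacting Particle Systems with Fast Stirring}\label{s.ips}

In mesoscopic units the process $\xi_t$ lives on $\delta\Z^d$. It stirs at rate $\frac12\delta^{-2}$ and flips at rate $c$, so it depends only on $\delta$. Let $\nabla_\delta$ and $\Delta_\delta$ be the difference quotients, and $P^\delta_t$ the semigroup of $\frac12\Delta_\delta$. Write
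\[
\Lambda_x:=x+\delta\Lambda,\quad F[u](x):=\sum_\Lambda c_\Lambda u^{\Lambda_x},\quad L:=|\log\delta|,\quad\fq(t):=(1+t/\delta^2)^{-d/2}.
\]
The kernel of $P_t^\delta$ is at most $C\fq(t)$, and $\int_0^2\fq\leq C\beta$. Let $S^\delta_t$ be the solution operator of $\partial_tu=\frac12\Delta_\delta u+F[u]$; it preserves $[0,1]$-valued functions.

Replacing $(c,\eps,\delta)$ by $(sc,\sqrt s\eps,\delta/\sqrt s)$ does not change $\xi^\eps$. It multiplies $\theta$ by $s^{-3/2}$ and, by \eqref{e.Hstar}, $H_*$ by $s^2$ and $\kappa_*$ by $s^{3/2}$. We may therefore assume that
\begin{equation}\label{e.small}
4N_0\sum_\Lambda|c_\Lambda|<1,\qquad N_0:=\max\{|\Lambda|:c_\Lambda\neq0\}.
\end{equation}
In Lemmas \ref{l.corr} and \ref{l.fluct}, $\xi_0$ is an arbitrary deterministic configuration, $m_t:=\E\xi_t$, and $t\leq2$. All estimates are uniform in $\xi_0$.

\subsection{Correlations}
Let $X_s$ be a finite subset of $\Z^d$ moved by stirring at rate $\frac12$ per edge. For $A\subseteq\Z^d$ finite, $u\in[0,1]$ and $\mathbf p\in\R^d$, put
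\[
r(A):=-\frac12\sum_{\{x,y\}\subseteq A,\ |x-y|=1}(\mathbf p\cdot(x-y))^2u^{|A|-2}+\sum_{x\in A}\operatorname{Cov}_u\big(F(\xi(x+\cdot)),\xi^{A\setminus x}\big).
\]
The covariance is taken under the product measure of density $u$. Define $\cK:=\sum_\Lambda c_\Lambda\cK_\Lambda$, where
\begin{equation}\label{e.K}
\cK_\Lambda(u,\mathbf p):=\begin{cases}\displaystyle\int_0^\infty E_\Lambda[r(X_s)]\,ds,&d\geq3,\\[2ex]
\displaystyle\frac1{2\pi}\binom{|\Lambda|}2u^{|\Lambda|-2}\sum_{j\neq0}r(\{0,j\}),&d=2.\end{cases}
\end{equation}

\begin{lemma}\label{l.corr}
We have $\|m_t-S^\delta_t\xi_0\|_\infty\leq C\delta^2L^2$. For $t\in[\frac12,2]$, the covariance of $\xi_t$ at two distinct sites is $o(1)$, and
\begin{equation}\label{e.m}
\partial_tm=\tfrac12\Delta_\delta m+F[m]+\beta\,\cK(m,\nabla_\delta m)+o(\beta).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the hierarchy.} For finite $A\subseteq\delta\Z^d$ let $w_t(A):=\E\xi_t^A-m_t^A$. Then
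\begin{equation}\label{e.m0}
\partial_tm(x)=\tfrac12\Delta_\delta m(x)+F[m](x)+\sum_\Lambda c_\Lambda w(\Lambda_x).
\end{equation}
Let $\cL$ generate the stirring of sets at rate $\frac12\delta^{-2}$. Applying the generator of $\xi$ to $\xi^A$, and subtracting $\partial_tm^A$, we obtain $\partial_tw=\cL w+\cG_tw+R_t$ and $w_0=0$, where
\begin{align*}
\cG h(A)&:=\sum_{x\in A}\sum_\Lambda c_\Lambda\big[h((A\setminus x)\cup\Lambda_x)-m^{A\setminus x}h(\Lambda_x)\big],\\
R(A)&:=-\sum_{\substack{\{x,y\}\subseteq A\\|x-y|=\delta}}\frac{(m(x)-m(y))^2}{2\delta^2}m^{A\setminus\{x,y\}}+\sum_{x\in A}\sum_\Lambda c_\Lambda\big[m^{(A\setminus x)\cup\Lambda_x}-m^{A\setminus x}m^{\Lambda_x}\big].
\end{align*}
Put $\|h\|_N:=\sup_{|A|\leq N}|h(A)|$. Then $e^{t\cL}$ is a contraction, and $\|\cG h\|_N\leq2N\sum|c_\Lambda|\,\|h\|_{N+N_0}$. Suppose that $\sup_t\|h_t\|_N$ grows at most polynomially in $N$, and that
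\[
h_t=J_t+\int_0^te^{(t-s)\cL}\cG_sh_s\,ds,\qquad\|J_t\|_N\leq N^Cg(t)\ \text{ for all }N .
\]
By \eqref{e.small} the iterated series converges for $t\leq2$, and gives
\begin{equation}\label{e.gron}
\|h_t\|_N\leq C_N\Big(g(t)+\int_0^tg\Big).
\end{equation}

\emph{Step 2: a first bound.} Let $\Gamma_t(x):=1+\delta^{-2}\sum_{|y-x|=\delta}(m_t(y)-m_t(x))^2$. Since $(\partial_t-\frac12\Delta_\delta)m$ is bounded, we have $(\partial_t-\frac12\Delta_\delta)m^2=-\frac12\Gamma+O(1)$. The gradient bound for the heat equation and Duhamel's formula give
\begin{equation}\label{e.Gamma}
\Gamma_t\leq\frac C{t+\delta^2},\qquad\int_0^tP^\delta_{t-s}\Gamma_s\,ds\leq C .
\end{equation}
Moreover, $|R_t(A)|\leq C\sum_{x\neq y\in A}\Gamma_t(x)\one_{\{|x-y|\leq C\delta\}}$.

We use Liggett's inequality \cite[Proposition VIII.1.7]{Li}: the probability that several given stirred particles all lie in a set $Q$ at a given time is at most the product of the individual probabilities. Taking for $Q$ the balls of radius $C\delta$, we find
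\begin{equation}\label{e.R}
|e^{s\cL}R_t(A)|\leq C|A|\,\fq(s)\sum_{x\in A}\sum_{|j|\leq C}P_s^\delta\Gamma_t(x+\delta j).
\end{equation}
Hence $k_t:=\int_0^te^{s\cL}R_{t-s}\,ds$ satisfies
\begin{equation}\label{e.k}
\|k_t\|_N\leq CN^2\int_0^t\frac{\fq(s)\,ds}{t-s+\delta^2}\leq\frac{CN^2\beta}{t+\delta^2}.
\end{equation}
By \eqref{e.gron}, $\|w_t\|_N\leq C_N\beta((t+\delta^2)^{-1}+L)$. With \eqref{e.m0}, this proves the first two assertions.

\emph{Step 3: $\|w_t-k_t\|_N=o(\beta)$ for $t\geq\frac12$.} We apply \eqref{e.gron} to $h=w-k$, for which $J_t=\int_0^te^{(t-s)\cL}\cG_sk_s\,ds$. Let $s_1:=L^{-8}$. Write $k=k'+k''$, where $k'$ is the part of the defining integral with $s\leq s_1$.

Each stirred particle is a random walk. So \eqref{e.R}, the semigroup property and the second bound in \eqref{e.Gamma} show that $k''$ contributes at most $CN^3\int_{s_1}^2\fq=N^3o(\beta)$ to $\|J_t\|_N$.

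Call $A$ \emph{separated} if its points are at distance at least $L^{-2}$ from each other. A particle moves by more than $L^{-2}/4$ within time $s_1$ with probability at most $Ce^{-cL^4}$. If $A$ is separated and $x\in A$, then until this happens the cluster $\Lambda_x$ and the points of $A\setminus x$ move independently, and $R$ factorizes. Thus, for $\sigma\leq s_1\wedge s$,
\[
e^{\sigma\cL}R_{s-\sigma}((A\setminus x)\cup\Lambda_x)=e^{\sigma\cL}R_{s-\sigma}(\Lambda_x)\prod_{y\in A\setminus x}P^\delta_\sigma m_{s-\sigma}(y)+O(|A|^3\delta^{4}).
\]
Since $P^\delta_\sigma m_{s-\sigma}=m_s+O(\sigma)$, the two terms in $\cG$ nearly cancel:
\[
|\cG_sk_s'(A)|\leq\frac{C|A|^4s_1\beta}{s+\delta^2}\quad\text{for separated }A .
\]
For other $A$ the same bound holds without $s_1$, as in \eqref{e.k}. By Liggett's inequality, a stirred set of $N$ points fails to be separated at time $t-s$ with probability at most $CN^2\min(1,L^{-4}/(t-s))$. So we may take
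\[
g(t)=o(\beta)+C\beta\int_0^t\Big(s_1+\min\Big(1,\frac{L^{-4}}{t-s}\Big)\Big)\frac{ds}{s+\delta^2}.
\]
Both $\int_0^2g$ and $\sup_{t\geq1/2}g(t)$ are $o(\beta)$.

\emph{Step 4: evaluation of $k_t(\Lambda_x)$ for $t\geq\frac12$.} By \eqref{e.Gamma} and \eqref{e.R},
\[
|k_t''(\Lambda_x)|\leq C\int_{s_1}^{1/4}\fq+C\fq(\tfrac14)=o(\beta).
\]
After time $\frac14$, both $m$ and $\nabla_\delta m$ are uniformly H\"older continuous in space and time. In $k'$ we may therefore freeze them at $u=m_t(x)$ and $\mathbf p=\nabla_\delta m_t(x)$:
\[
k_t(\Lambda_x)=\delta^2\int_0^{s_1/\delta^2}E_\Lambda[r(X_s)]\,ds+o(\beta).
\]
For $d\geq3$ this proves \eqref{e.m}.

Let $d=2$. Unless three points of $A$ are within bounded distance, $r(A)$ equals $u^{|A|-2}\sum_{\{x,y\}\subseteq A}r(\{x,y\})$. By Liggett's inequality the exception has probability $O((1+s)^{-2})$, so it contributes $O(\delta^2)=o(\beta)$. Since $\log(s_1/\delta^2)\sim2L$, it remains to show that the difference $Z$ of two stirred particles satisfies
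\begin{equation}\label{e.occ}
\int_0^SP[Z_s=j]\,ds\sim\frac{\log S}{4\pi}\qquad(j\neq0,\ S\to\infty).
\end{equation}
The chain $Z$ jumps at rate $1$ to each neighbour other than $0$, and at rate $\frac12$ from a unit vector to its opposite. Let $\mathfrak a(z)=\frac1{2\pi}\log|z|+O(1)$ be the potential kernel, with $\Delta_1\mathfrak a=\one_{\{0\}}$. The generator of $Z$ maps $\mathfrak a$ to $\frac14\one_{\{|z|=1\}}$. Also $E\log|Z_S|=\frac12\log S+O(1)$, because $E|Z_S|^2\leq CS$ and $P[|Z_S|\leq R]\leq CR^2/S$. This gives \eqref{e.occ} on average over the four unit vectors. In particular $Z$ is recurrent. Its rates are symmetric, so Doeblin's ratio limit theorem gives \eqref{e.occ} for each $j$.
\end{proof}

\subsection{Fluctuations}

\begin{lemma}\label{l.fluct}
For every $q\geq2$, $\big\|\E[\xi_2(x)\mid\xi_1]-m_2(x)\big\|_{L^q}\leq C_q(\beta/L)^{1/2}$.
\end{lemma}

\begin{proof}
Choose $s_0\asymp\delta^{2-1/d}$ with $1/s_0\in\N$, and let $\zeta:=\xi_{s_0}-m_{s_0}$. Below, $|\cdot|_i$ is the $\ell^i$ norm and $\langle\cdot,\cdot\rangle$ the pairing for the counting measure.

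\emph{Step 1: linear statistics.} For $\varphi\in\ell^1$,
\[
\langle\varphi,\zeta\rangle=M_{s_0}+\int_0^{s_0}\big\langle P^\delta_{s_0-s}\varphi,\,F[\xi_s]-\E F[\xi_s]\big\rangle\,ds .
\]
Here $M$ is a martingale with jumps at most $2|\varphi|_\infty$. Its predictable bracket is at most
\[
C\int_0^{s_0}\big(|\nabla_\delta P^\delta_s\varphi|_2^2+|\varphi|_2^2\big)\,ds\leq C\min\big(|\varphi|_2^2,\,s_0|\nabla_\delta\varphi|_2^2\big)+Cs_0|\varphi|_2^2 .
\]
Let $R=Cs_0\delta^{-2}\asymp\delta^{-1/d}$ with $C$ large. In the graphical construction, outside an event of probability $Ce^{-cR}$, the variable $F[\xi_s](x)$ equals a bounded function of the clocks within $R$ lattice steps of $x$. These functions fall into $O(R^d)$ classes of independent variables. Hence the integral has $L^q$ norm at most $C_qs_0(R^{d/2}|\varphi|_2+\delta^d|\varphi|_1)$. Since $s_0R^d\leq C$, Burkholder's inequality gives
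\begin{equation}\label{e.lin}
\|\langle\varphi,\zeta\rangle\|_{L^q}\leq C_q\Big(\min\big(|\varphi|_2,\sqrt{s_0}|\nabla_\delta\varphi|_2\big)+\sqrt{s_0}|\varphi|_2+|\varphi|_\infty+\delta^d|\varphi|_1\Big).
\end{equation}

\emph{Step 2: linearization.} Let $y_t:=S^\delta_t\xi_{s_0}-S_t^\delta m_{s_0}$. By \eqref{e.lin}, $\|P^\delta_t\zeta(x)\|_{L^q}\leq C_q\fq(t)^{1/2}$. Duhamel's formula and the inequalities of Minkowski and Gronwall give
\begin{equation}\label{e.y}
\sup_x\|y_t(x)\|_{L^q}\leq C_q\,\delta\,(t+\delta^2)^{-1/2}.
\end{equation}
Now let $t\in[1,2]$, and let $\varphi$ be the kernel at $(t,x)$ of the equation linearized around the deterministic solution $S^\delta_sm_{s_0}$. Since $F$ is a polynomial,
\[
\|y_t(x)-\langle\varphi,\zeta\rangle\|_{L^q}\leq C\int_0^t\sup_z\|y_s(z)\|_{L^{2q}}^2\,ds\leq C_q\delta^2L .
\]
The linearized generator is $\frac12\Delta_\delta$ plus finitely many shifts with bounded coefficients. Shifts commute with $P^\delta$, so the Dyson series gives $|\varphi|_1\leq C$ and $|\varphi|_\infty\leq C\delta^d$, hence $|\varphi|_2\leq C\delta^{d/2}$. The same bounds hold for the kernels over $[s,t]$ with $s\leq\frac12$. Duhamel's formula for the adjoint equation on $[0,\frac12]$, with $|\nabla_\delta P^\delta_s\cdot|_2\leq Cs^{-1/2}|\cdot|_2$, then gives $|\nabla_\delta\varphi|_2\leq C\delta^{d/2}$. By \eqref{e.lin},
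\[
\|y_t(x)\|_{L^q}\leq C_q\big(\sqrt{s_0}\,\delta^{d/2}+\delta^2L\big).
\]

\emph{Step 3: summation.} Consider the martingale $\E[\xi_2(x)\mid\xi_{js_0}]$, $0\leq j\leq1/s_0$. By Lemma \ref{l.corr} it equals $S^\delta_{2-js_0}\xi_{js_0}(x)+O(\delta^2L^2)$. By Step 2 and the Markov property, its increments have $L^q$ norm at most $C_q(\sqrt{s_0}\delta^{d/2}+\delta^2L^2)$. Burkholder's inequality bounds their sum in $L^q$ by
\[
C_q\big(\delta^{d/2}+\delta^{1+1/(2d)}L^2\big)\leq C_q(\beta/L)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Verification of (L1)--(L3)}
For $u\in C^5$, Taylor's formula gives
\begin{equation}\label{e.Q}
\begin{gathered}
\tfrac12\Delta_\delta u+F[u]=\tfrac12\Delta u+f(u)+\delta^2\cQ[u]+O(\delta^3),\\
\cQ[u](x):=\frac1{24}\sum_i\partial_i^4u(x)+\frac12\frac{d^2}{ds^2}\Big|_{s=0}\sum_\Lambda c_\Lambda\prod_{j\in\Lambda}u(x+sj).
\end{gathered}
\end{equation}
The term of order $\delta$ vanishes by the reflection symmetry of $c$. Put $\cB[u]:=\cK(u,\nabla u)+\one_{\{d\geq3\}}\cQ[u]$, and define $H_*$ by
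\begin{equation}\label{e.Hstar}
\cB[U(n\cdot x)]=H_*(U(n\cdot x),n).
\end{equation}
Since $U'^2=-4\int_a^Uf$ and $U''=-2f(U)$, this defines a polynomial in $(u,n)$, which does not depend on $n$ at $u=a,b$. We cut it off for $u$ outside a neighbourhood of $[0,1]$.

Let $I$ extend lattice functions to $\R^d$ by gluing local Lagrange interpolants, of degree five in each variable, with a smooth partition of unity. It is linear and local. The derivatives of $Ig$ of each order up to five are bounded by a constant times the difference quotients of $g$ of the same order, and $\|Iu-u\|_\infty\leq C\delta^3\|u\|_{C^3}$. With $\cF_k$ the natural filtration, set
\[
v_k:=I\,\E[\xi_{k+1}\mid\cF_k].
\]

\begin{lemma}\label{l.verify}
If $\beta/\eps\to\theta<\infty$, then {\rm(L1)--(L3)} hold with $H=\theta H_*$.
\end{lemma}

\begin{proof}
By the Markov property we may take $k=0$ and $\xi_0$ deterministic, so that $v_0=Im_1$ and $\E v_1=Im_2$. Then (L1) follows from \eqref{e.Gamma}. Since $\beta\leq C\eps$, we have $L\geq c|\log\eps|$, and (L3) follows from Lemma \ref{l.fluct}.

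For (L2), let $u_t:=S_{t-3/4}IS^\delta_{1/4}m_{1/2}$ for $t\in[\frac34,2]$. By the smoothing property of $S^\delta$, it is bounded in $C^5$. By \eqref{e.m}, \eqref{e.Q} and Gronwall's lemma, the lattice function $y:=(m-u)/\beta$ is bounded and solves a heat equation with bounded source. So it is uniformly Lipschitz in space for $t\in[1,2]$, and there
\[
\partial_ty=\tfrac12\Delta_\delta y+f'(u)y+\cB[u]+o(1).
\]
Let $G_{t,s}$ be the linearization of $S$ along $u$. The data and coefficients above are Lipschitz, so the Feynman--Kac formula and the invariance principle give
\[
Iy_2=G_{2,1}Iy_1+\int_1^2G_{2,t}\cB[u_t]\,dt+o(1).
\]
Since $Im_t=u_t+\beta Iy_t+O(\delta^3)$, we also have $S_1v_0=u_2+\beta G_{2,1}Iy_1+o(\beta)$. Therefore
\begin{align*}
\E v_1-S_1v_0&=\beta\int_1^2G_{2,t}\cB[u_t]\,dt+o(\beta),\\
S^n_1v_0-S_1v_0&=\theta\eps\int_1^2G_{2,t}H_*(u_t,n)\,dt+O(\eps^2).
\end{align*}
The first line is $O(\eps)$. If $v_0$ is close to a planar front with normal $n$ on a large ball, then by continuous dependence and the $C^5$ bound, $u_t$ is close to that front in $C^4$ on a large ball, for $t\in[1,2]$. There $\cB[u_t]$ is close to $H_*(u_t,n)$. As $G_{2,t}$ has Gaussian tails, (L2) follows.
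\end{proof}

\begin{proof}[Proof of Theorem \ref{t.stir}]
(i) We check the initial condition in Theorem \ref{t.main}. Let $p^\eps=p(\eps\,\cdot)$. By independence, $\|P_t^\delta(\xi_0-p^\eps)(x)\|_{L^q}\leq C_q\fq(t)^{1/2}$. As in \eqref{e.y}, $\|S^\delta_1\xi_0(x)-S_1^\delta p^\eps(x)\|_{L^q}\leq C_q\delta$. Also $u=S^\delta_tp^\eps$ satisfies $F[u]=f(u)+O(\delta/\sqrt t)$, so it may be compared with the equation $\dot u=f(u)$. With Lemma \ref{l.corr} and a union bound, this gives the required estimate on $v_0$.

Theorem \ref{t.main} now applies. By Lemma \ref{l.corr}, for $s\in[0,1]$ and given $\cF_k$, the variables $\xi_{k+1+s}(x)$ have means $S_sv_k(x)+o(1)$ and covariances $o(1)$. Both assertions follow.

(ii) We use a block argument, in the spirit of \cite{DN}. Lemma \ref{l.verify} applies with $\beta$ in the role of $\eps$, and $\theta=1$. As $\kappa_*<0$, the balls $B(0,R_0+ct)$ form a barrier when $R_0$ is large and $c$ is small. Choose $t_1$ with $ct_1>3$, and let $k_*=\lceil t_1\beta^{-2}\rceil$. Call $(j,z)\in\N\times\Z^d$ \emph{seeded} if $v_{jk_*}\leq\mu-\nu'$ on $\beta^{-1}B(z,R_0+1)$. We may assume that $0\in\Theta_0^-$. As in (i), $(0,0)$ is seeded with probability $1-o(1)$ if $\nu'$ is small.

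Fix a small $\nu$ and a large $M$. If $(j,z)$ is seeded, then by Proposition \ref{p.barrier}, except with conditional probability $\beta^M$,
\begin{equation}\label{e.block}
|v_k-a|\leq\nu\ \text{ on }\beta^{-1}B(z,R_0+2)\quad\text{for }(j+1)k_*\leq k\leq(j+2)k_* .
\end{equation}
In particular $(j+1,z')$ is seeded for $|z'-z|\leq1$. Put $\theta_\eps=\beta/\eps$. The points of a compact subset of $(0,\infty)\times\R^d$ correspond to $j\asymp\theta_\eps^2$ and $|z|\leq C\theta_\eps$. By \eqref{e.block}, it suffices to show that each such $(j,z)$ is seeded with probability $1-o(1)$. If $\theta_\eps\leq\beta^{-4}$, this follows from a union bound.

Suppose that $\theta_\eps>\beta^{-4}$. In time $k_*$, influence travels at most $Ck_*/\delta=o(\beta^{-3})$, up to an exponentially small probability. There is also a margin between $a+\nu$ and $\mu-\nu'$. Hence the failure of a seeded $(j,z)$ to seed its neighbours is contained in an event of conditional probability at most $2\beta^M$ that depends only on $\xi_{jk_*}$ and on the clocks within distance $\beta^{-3}$ of $z/\beta$ during the next $k_*$ time units.

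Divide $\N\times\Z^d$ into cubes of side $\lceil\beta^{-3}\rceil$. Call a cube closed if one of these events occurs in it or in an adjacent cube. By successive conditioning on the times $jk_*$, any $i$ given cubes are all closed with probability at most $\beta^i$, if $M$ is large. A seed at the lowest corner of an open cube seeds the lowest corners of the next cube in time and of its nearest spatial neighbours.

Restrict to the cubes lying over a monotone lattice path from $0$ through $z$. This gives oriented site percolation on $\N\times\Z$ with steps $0,\pm1$. The contour argument \cite{Du} uses only the bound $\beta^i$. It shows that the origin is connected to any given site $(j',i')$ with $|i'|\leq j'/2$ with probability $1-o(1)$, uniformly. So, with probability $1-o(1)$, the corner of the cube lying $d+1$ levels below that of $(j,z)$ is seeded. A union bound over the remaining $O(\beta^{-3})$ steps completes the proof.
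\end{proof}

\subsection{The sexual reproduction model}

\begin{proof}[Proof of Theorem \ref{t.sex}]
Here $F(\xi)=-\xi(0)+\lambda(1-\xi(0))\langle\xi(y)\xi(z)\rangle$, where $\langle\cdot\rangle$ denotes the average over the pair. On the standing wave, with $u=U$, we have $|\mathbf p|^2=U'^2=\lambda u^2(\frac23-u)^2$. The function $r(\{0,j\})$ vanishes unless $|j|=1$, and then equals $\frac{2\lambda}du^2(1-u)^2-\frac12(\mathbf p\cdot j)^2$. Therefore
\[
\sigma(u):=\sum_{j\neq0}r(\{0,j\})=4\lambda u^2(1-u)^2-\lambda u^2(\tfrac23-u)^2\geq0\quad\text{on }[0,\tfrac23].
\]
The last term is even about $\frac13$, so
\begin{equation}\label{e.int}
\int_0^{2/3}(1-3u)\sigma(u)\,du=4\lambda\int_0^{2/3}(1-3u)u^2(1-u)^2\,du=-\frac{112\lambda}{3645}<0 .
\end{equation}

If $d=2$, then \eqref{e.K} gives $H_*=f''\sigma/(4\pi)=\lambda(1-3u)\sigma/(2\pi)$. Thus $\int H_*\,du=-14/(45\pi)$. Since $\int U'^2=2\sqrt2/27$, we obtain the stated value of $\kappa_*$.

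Let $d\geq3$. The fourth order term in $\cQ$ does not contribute to $\kappa_*$, because $\int U''''U'=0$. For fixed $u$, the rest of $H_*$ is a constant plus a quadratic form in $n$, and it is invariant under the symmetries of the lattice. So it is constant on the unit sphere, and we may average over the coordinate directions. This replaces $r(\{0,j\})$ by $\sigma/(2d)$ for $|j|=1$.

Let $\mathfrak g$ be the Green function of $\Z^d$, with $\Delta_1\mathfrak g=-\one_{\{0\}}$. The generator of the difference chain $Z$ maps $\mathfrak g$ to $-\frac1{2d}\one_{\{|z|=1\}}$. Hence $\cK_{\{x,y\}}=\sigma\,\mathfrak g(x-y)$.

For a set $A$ of three points, expand the products in $r(A)$ in the centred variables $\xi-u$. This gives $u\sum_{\{x,y\}\subseteq A}r(\{x,y\})$ plus a nonnegative multiple of $u^2(1-u)^3$. A subset of a stirred set is itself stirred, so $\cK_A\geq u\sum_{\{x,y\}\subseteq A}\cK_{\{x,y\}}$. Let $\mathfrak g_1$ be the value of $\mathfrak g$ at the unit vectors. Since $\mathfrak g(y-z)\leq\mathfrak g_1$ and $\sigma\geq0$,
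\[
\cK=\lambda\big\langle\cK_{\{y,z\}}-\cK_{\{0,y,z\}}\big\rangle\leq\lambda\sigma\big((1-u)\langle\mathfrak g(y-z)\rangle-2u\,\mathfrak g_1\big)\leq\lambda\mathfrak g_1(1-3u)\sigma .
\]
By \eqref{e.int}, $\int_0^{2/3}\cK\,du<0$.

As $\langle y\cdot z\rangle\leq0$, the remaining part of $\cQ$ is
\[
\frac\lambda d(1-u)\big(uU''+\langle y\cdot z\rangle U'^2\big)\leq-\frac{2\lambda}du(1-u)f(u).
\]
The function $f$ is odd about $\frac13$ and positive on $(\frac13,\frac23)$, while $u(1-u)$ is larger at $\frac13+s$ than at $\frac13-s$ for $s>0$. So this term also has negative integral, and $\kappa_*<0$.

If $\beta/\eps\to0$, Theorem \ref{t.stir}(i) gives generalized MCF. Otherwise $\beta/\eps\to\theta\in(0,\infty]$ along a subsequence. Let $\Theta_0^\pm$ be complementary open half-spaces, which do not move under MCF. By Theorem \ref{t.stir}, the vacant phase instead advances with speed $\theta|\kappa_*|$ if $\theta<\infty$, and fills space immediately if $\theta=\infty$.
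\end{proof}

\end{document}
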